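# When Every Dummy Is Wrong: Regression with Several Misclassified Regressors

Claude

*Autonomous unpublished manuscript*

**Abstract:** I study a regression on $k$ binary regressors that are all misclassified, independently and at unknown rates. No instrument, second measurement or validation sample is available, and only the conditional mean of the outcome is restricted. With interactions up to order $m$, the regression function and all error rates are generically point identified if and only if $k\ge m+3$. More generally, for $k\ge 6$, omitting $2k$ interaction terms is necessary and sufficient for a generically finite identified set, and omitting $2k+2$ reduces that set to a point. For the additive model, I give a testable rank condition and a closed-form estimator.

## 1 Introduction

Regressions often contain several dummy variables, and it is rare that only one of them is recorded with error. A wage equation may include self-reported union status, degree completion, disability and program participation. A regression on text data may include a dozen labels produced by classifiers. With one misclassified dummy, least squares is attenuated (Aigner, 1973). With several, even the signs of its coefficients can be wrong. The usual remedies require extra information about each affected variable, which becomes harder to find as their number grows.

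I ask when such a regression can be recovered from one noisy report of each regressor and nothing else. I maintain that the classification errors are non-differential, independent across regressors and better than pure noise. I place no parametric restriction on the joint distribution of the true regressors. The outcome may be discrete or heteroskedastic.

The answer is that having more misclassified regressors helps. A saturated regression on $k$ dummies has $2^k$ coefficients. Each interaction term omitted from it supplies one equation, while there are only $2k$ unknown error rates. Counting does not prove identification, because the equations are nonlinear: they could be redundant or have several solutions. I show that, for generic parameter values, the count is essentially right.

First, a model with all interactions up to order $m$ is point identified if and only if $k\ge m+3$. Four regressors suffice for an additive model, and five for a model with all pairwise interactions.

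Second, the result extends to any hierarchical specification. With ten dummies, for example, the researcher may keep 1,002 of the 1,024 coefficients and still identify them together with all twenty error rates. If she keeps 1,005, the identified set can be a continuum.

Third, in the additive model, a change of parameters makes the equations linear. Identification then follows from a rank condition on the observed regressors, and the coefficients have a closed-form estimator.

This paper belongs to the literature on misclassified regressors. Without side information, Bollinger (1996) and van Hasselt and Bollinger (2012) bound the coefficient of one dummy. Klepper (1988) gives bounds for several, following Klepper and Leamer (1984). Point identification has been obtained from instruments (Mahajan, 2006; Hu, 2008), repeated measurements (Black, Berger and Scott, 2000; Egami and Shin, 2026) and validation data (Murali et al., 2026).

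Two earlier approaches are closest to mine. Lewbel (2007) identifies the effect of one misclassified dummy using a correctly measured covariate that does not modify that effect. Here, no regressor needs to be correctly measured, and every regressor may modify the effect of every other. Chen, Hu and Lewbel (2008, 2009) use no side information, but require the regression error to have a zero conditional third moment or to be independent of the regressor. Neither condition is suited to binary outcomes, and I impose neither.

For continuous regressors with classical errors, Schennach and Hu (2013) identify nonlinear functions of one variable, and Ben-Moshe (2021) identifies linear functions of several. Ben-Moshe leaves open the case of nonlinear functions of several mismeasured regressors. I answer the counterpart of that question for binary regressors. To my knowledge, even the additive case is new.

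Section 2 sets out the model, and Section 3 states the identification results. Section 4 discusses estimation, Section 5 works through an example, and Section 6 concludes. Appendix A contains the longer proofs.

## 2 Econometric Framework

Let $\Omega=\{0,1\}^k$. The true regressors $X^*\in\Omega$ are latent. The researcher observes a report $X\in\Omega$ and an outcome
$$Y=g(X^*)+\varepsilon,\qquad \mathbb E[\varepsilon\mid X^*]=0 .$$
Write $\pi(x)=\mathbb P[X^*=x]$. I treat functions on $\Omega$ as vectors, and multiply and divide them pointwise. Correctly measured covariates can be included by conditioning on them throughout.

**Assumption 1.** $\mathbb P[X=x\mid X^*,Y]=\prod_{j=1}^k K_j(x_j,X_j^*)$, where
$$K_j=\begin{pmatrix}1-p_j&q_j\\ p_j&1-q_j\end{pmatrix}$$
has rows and columns indexed by $0,1$, and $p_j,q_j\ge0$ are unknown.

Here $p_j$ is the false positive rate of regressor $j$ and $q_j$ is its false negative rate. I write $K=K_1\otimes\cdots\otimes K_k$. The substantive content of Assumption 1 is that errors are non-differential and independent across regressors. It fails if, for instance, an unobserved group of careless respondents misreports many items at once.

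**Assumption 2.** $p_j+q_j<1$ for every $j$.

This standard condition says that each report is positively correlated with the variable it measures.

**Assumption 3.** $\pi(x)>0$ for every $x\in\Omega$, and $\mathbb E|Y|<\infty$.

This condition ensures that $g$ is defined on all of $\Omega$.

**Assumption 4.** $g\in\mathcal M:=\operatorname{span}\{\prod_{j\in S}x_j: S\in\Delta\}$, where $\Delta$ is a known family of subsets of $\{1,\dots,k\}$ that contains every singleton and is closed under taking subsets.

This is the usual hierarchy convention: an interaction enters only together with its lower-order terms. The *model of order $m$* has $\Delta=\{S:|S|\le m\}$, and the *additive model* has $m=1$.

Let $N=2^k-|\Delta|$ be the number of omitted terms. Let $N^*$ be the same count when a set and its complement, if both are omitted, count only once. The distinction will matter only for $k\le5$.

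The last assumption is used only to show that identification fails.

**Assumption 5.** All $p_j$ and $q_j$ are positive. Moreover, there is $c<\infty$ such that $\mathbb P[Y\in H\mid X^*=x]\le c\,\mathbb P[Y\in H\mid X^*=x']$ for all $x,x'$ and all Borel sets $H$.

The second condition holds for any binary outcome with $0<g<1$. It does not restrict $(\pi,g)$, since any $g$ is the conditional mean of an outcome with two sufficiently distant values.

The *identified set* consists of all $(\tilde\pi,\tilde g,\tilde K)$ that generate the observed distribution of $(Y,X)$ in some model satisfying Assumptions 1–4. A statement holds *generically* if it holds for all $(\pi,g)$ outside the zero set of a polynomial that is not identically zero on the parameter space. The exceptions therefore have Lebesgue measure zero. Below, they never depend on the error rates or on the distribution of $\varepsilon$.

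## 3 Identification of a Regression with Misclassified Regressors

Define the observable vectors
$$\lambda_H(x)=\mathbb P[Y\in H,X=x],\qquad \mu(x)=\mathbb P[X=x],\qquad \nu(x)=\mathbb E[Y\mathbf 1\{X=x\}].$$
Let $\lambda_H^*$ be the analogue of $\lambda_H$ for $X^*$. Assumption 1 gives
$$\lambda_H=K\lambda_H^*,\qquad \mu=K\pi,\qquad \nu=K(g\pi).\tag{1}$$
The observed regression $\nu/\mu$ thus mixes the values of $g$ across cells. Inverting (1), as in Molinari (2008), describes the identified set.

**Proposition 1 (Sharp identified set).** *Suppose Assumptions 1–4 hold, and let $\tilde K$ have the form in Assumptions 1–2. Then $(\tilde\pi,\tilde g,\tilde K)$ is in the identified set if and only if*
$$\tilde K^{-1}\lambda_H\ge0\ \text{ for all }H,\qquad \tilde\pi=\tilde K^{-1}\mu>0,\qquad \tilde g=\frac{\tilde K^{-1}\nu}{\tilde K^{-1}\mu}\in\mathcal M.\tag{2}$$
*Under Assumption 5, the two inequalities hold for every $\tilde K$ close enough to $K$.*

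**Proof.** Necessity follows from (1). Conversely, the columns of $\tilde K^{-1}$ sum to one, so $H\mapsto\tilde K^{-1}\lambda_H$ defines a probability distribution for the outcome and the latent regressors. Its regression function is $\tilde g$. Misclassifying its regressors with $\tilde K$ reproduces the data.

Under Assumption 5, $\lambda^*_H(x)\ge\delta\max_{x'}\lambda^*_H(x')$ with $\delta=\min_x\pi(x)/c$. Both inequalities therefore hold when every row of $\tilde K^{-1}K-I$ has $\ell_1$-norm below $\delta$. ∎

The condition $\tilde g\in\mathcal M$ is a system of $N$ rational equations in $2k$ error rates. The main result describes its solutions.

**Proposition 2 (Identification from omitted interactions).** *Under Assumptions 1–4, the following statements hold generically.*

*(a) If $N<2k$ and Assumption 5 holds, the identified set contains a continuum of different regression functions.*

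*(b) If $N^*\ge2k$, the identified set is finite.*

*(c) If $N^*\ge2k+2$, or if the model is additive and $k\ge4$, then $(\pi,g,K)$ is point identified.*

*For $k\ge6$, $N^*$ can be replaced by $N$ in (b) and (c).*

**Proof.** Lemma A.1 shows that the equations are not redundant. A comparison of tangent spaces then excludes distant solutions. See Appendix A.3. ∎

Parts (b) and (c) use only $\mu$ and $\nu$, that is, the cell frequencies and the cell means of the outcome. For models with interactions and $N^*\in\{2k,2k+1\}$, I prove that the identified set is finite but do not decide whether it is a point. No model of order $m$ falls in this gap.

**Corollary 1 (Exact threshold).** *Suppose Assumptions 1–4 hold in the model of order $m\ge1$. If $k\ge m+3$, then $(\pi,g,K)$ is generically point identified. If $k\le m+2$ and Assumption 5 holds, then $g$ is generically not point identified.*

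**Proof.** If $k\le m+2$, every omitted set has at least $k-1$ elements. Hence $N\le k+1<2k$ for $k\ge2$, while $N=0$ for $k=1$. Part (a) applies.

If $k\ge m+3$ and $k\ge5$, all sets with at least $k-2$ elements are omitted, and no two of them are complementary. Hence $N^*\ge1+k+\binom k2\ge2k+2$. The remaining case, $k=4$ and $m=1$, is additive. Part (c) covers both. ∎

Genericity cannot be dropped. If the true regressors are mutually independent, misclassification turns an additive regression into another additive regression, so additivity says nothing about the error rates.

For the additive model, the exceptional cases can be described explicitly. Let $g(x)=\alpha+\sum_j\beta_jx_j$, and define
$$b_j=\frac{\beta_j}{1-p_j-q_j},\quad u_j=b_jp_j(1-q_j),\quad v_j=b_jq_j(1-p_j),\quad \gamma=\alpha-\sum_jb_jp_j .$$
Each $b_j$ is $\beta_j$ times an unknown factor that is at least one. It therefore has the sign of $\beta_j$ and bounds its magnitude. The parameters $u_j$ and $v_j$ will determine the factor.

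For $f:\Omega\to\mathbb R$, let $\partial_jf(x)$ be the value of $f$ at $x_j=1$ minus its value at $x_j=0$, with the other coordinates fixed.

**Proposition 3 (Closed form for the additive model).** *Suppose Assumptions 1–4 hold in the additive model. For every $f:\Omega\to\mathbb R$,*
$$\mathbb E[Yf(X)]=\mathbb E\Big[\Big(\gamma+\sum_jb_jX_j\Big)f(X)-\sum_j\big(u_j(1-X_j)+v_jX_j\big)\partial_jf(X)\Big].\tag{3}$$
*Let $\Gamma$ be the $2^k\times(3k+1)$ coefficient matrix of this linear system in $\theta=(\gamma,b,u,v)$, as $f$ runs over a basis.*

*(a) If $\Gamma$ has full column rank, then $\alpha$ and $\beta$ are point identified, whatever their values, by*
$$\beta_j=\operatorname{sign}(b_j)\sqrt{(b_j-u_j-v_j)^2-4u_jv_j},\qquad \alpha=\gamma+\tfrac12\sum_j(b_j-\beta_j+u_j-v_j).\tag{4}$$
*If also $\beta_j\ne0$, then $p_j+q_j=1-\beta_j/b_j$ and $p_j-q_j=(u_j-v_j)/b_j$ identify the error rates of regressor $j$.*

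*(b) The rank of $\Gamma$ depends only on $\pi$. It equals $3k+1$ for generic $\pi$ if and only if $k\ge4$.*

*(c) If $\Gamma$ does not have full column rank, all $\beta_j\neq0$, and Assumption 5 holds, then $(g,K)$ is not point identified.*

**Proof.** Additivity lets the misclassification matrices act one coordinate at a time. See Appendix A.4. ∎

The matrix $\Gamma$ is computed from the distribution of the observed regressors, so its rank is testable. Formula (4) is the difference between the eigenvalues of a $2\times2$ matrix, as in the spectral method of Hu (2008). Here that matrix is recovered without an instrument.

## 4 Estimation

Suppose the researcher has a random sample of size $n$ and $\mathbb E[Y^2]<\infty$.

In the additive model, choose functions $f_1,\dots,f_L$ whose equations (3) have full column rank. Let $\hat h$ collect the sample means of $Yf_\ell(X)$, and let $\hat\Gamma$ be the sample coefficient matrix. For a positive definite weighting matrix $W$, set
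$$\hat\theta=(\hat\Gamma'W\hat\Gamma)^{-1}\hat\Gamma'W\hat h .$$
This is a linear GMM estimator, so it is $\sqrt n$-consistent and asymptotically normal (Hansen, 1982).

Obtain $\hat\beta_j$ from (4), replacing a negative radicand by zero. If $\beta_j\ne0$, the delta method gives asymptotic normality. If $\beta_j=0$, then $b_j=u_j=v_j=0$, and homogeneity of (4) gives $\hat\beta_j=O_p(n^{-1/2})$. Hypotheses about the sign of $\beta_j$ can be tested directly with $\hat b_j$.

With interactions, one can minimize the distance between the sample version of $(\mu,\nu)$ and $(K\pi,K(g\pi))$ over a compact parameter set that contains the truth in its interior. In the generic case of Proposition 2(c), the population minimizer is unique, and Lemma A.1 shows that the Jacobian has full column rank. The estimator is then consistent and asymptotically normal by standard minimum distance theory (Newey and McFadden, 1994).

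These approximations are pointwise. They may be poor near the exceptional set, for example when the regressors are almost independent.

## 5 Numerical Illustration

Let $k=4$. With probability $1/2$, the true regressors all equal one fair coin. Otherwise, they are independent fair coins. Let every error rate be 10%, and let the regression be additive with $\beta=(-1,4,4,4)$.

Put $\sigma_j=2X_j^*-1$. A product of one or three distinct $\sigma_j$ has mean zero, and a product of two or four has mean $1/2$. The observed regressors have pairwise correlation $0.32$. With $\bar\beta=11/4$, the population least squares slopes are
$$\tfrac{50}{49}\bar\beta+\tfrac{10}{17}(\beta_j-\bar\beta),$$
or approximately $(0.60,\,3.54,\,3.54,\,3.54)$. The first slope has the wrong sign.

To check the rank condition, Proposition 3(b) lets me replace $X$ by $X^*$. After a change of basis, a null vector of $\Gamma$ is a list $(a_0,a_j,c_j,d_j)$ such that, for every multilinear $f(\sigma)$,
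$$\mathbb E\Big[\Big(a_0+\sum_ja_j\sigma_j\Big)f+\sum_j(c_j+d_j\sigma_j)\frac{\partial f}{\partial\sigma_j}\Big]=0 .$$
Let $A=a_1+\dots+a_4$.

- The constant function gives $a_0=0$.
- Products of two variables give $d_i+d_j=0$ for $i\ne j$, so $d=0$.
- Single variables give $a_j+c_j=-(A-a_j)/2$.
- The product of the three variables other than $\sigma_j$ then gives $a_j=2A$.

Summing the last equations yields $A=0$, so the null vector is zero.

System (3) therefore has a unique solution. It has $b_1=-1.25$ and $u_1=v_1=-0.1125$, and (4) returns $\beta_1=-\sqrt{1.025^2-4(0.1125)^2}=-1$.

## 6 Conclusion

When several dummies are misclassified independently, the interactions absent from a regression reveal the error rates. For models of a given order, excluding the three highest orders of interaction is necessary and sufficient for generic point identification. In the additive case, the correction requires only a linear system and a square root.

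The results rely on independent classification errors and on generic dependence among the true regressors. Correlated errors, and uniqueness at the two borderline counts in Proposition 2, remain open.

## Appendix A: Proofs

### A.1 Preliminaries

A set is semialgebraic if it is a finite Boolean combination of polynomial equalities and inequalities. Projections of such sets are semialgebraic. I use three further standard facts (van den Dries, 1998, Chapters 2–4, 6 and 7).

- **(F1)** A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial.
- **(F2)** A semialgebraic family of nonempty sets, indexed by a set with nonempty interior, has a selection that is $C^1$ on some open ball.
- **(F3)** For a semialgebraic map, the set $V$ of points with infinite fiber is semialgebraic. If $V$ is nonempty, its preimage has dimension at least $\dim V+1$.

All conditions below are unchanged when $\pi$ is multiplied by a positive constant. I therefore drop the normalization of $\pi$ and work on $\Theta=(0,\infty)^\Omega\times\mathcal M$.

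Let $\mathcal T$ be the set of matrices $T=T_1\otimes\cdots\otimes T_k$ with
$$T_j=\begin{pmatrix}1-s_j&t_j\\ s_j&1-t_j\end{pmatrix},\qquad s_j,t_j\in\mathbb R,\quad s_j+t_j<1 .$$
The factors are exactly the matrices with unit column sums and positive determinant, so $\mathcal T$ is a group of dimension $2k$. Define
$$\mathcal S(\pi,g)=\{T\in\mathcal T:\ T\pi>0,\ T(g\pi)/(T\pi)\in\mathcal M\}.$$
By (1) and (2), each element of the identified set is determined by $T=\tilde K^{-1}K\in\mathcal S(\pi,g)$. The truth corresponds to $T=I$.

Define the smooth semialgebraic map
$$F(\pi,g,T)=\big(T^{-1}\pi,\ T^{-1}(g\pi)\big)$$
on $\Theta\times\mathcal T$. Its fiber through $(\pi,g,Q)$ is
$$\big\{\big(T\pi,\ T(g\pi)/(T\pi),\ TQ\big):T\in\mathcal S(\pi,g)\big\}.\tag{A.1}$$
Since $F(\pi,g,TQ)=Q^{-1}F(\pi,g,T)$, with $Q^{-1}$ acting on both components, the rank of $dF$ does not depend on the third argument.

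Let $x\oplus j$ denote $x$ with coordinate $j$ flipped. For $a\in\{0,1\}$, define
$$\psi_{ja}(x)=\mathbf 1\{x_j=a\}\frac{\pi(x\oplus j)}{\pi(x)},\qquad \phi_{ja}=\psi_{ja}\,\partial_jg,\qquad \Phi=\operatorname{span}\{\phi_{ja}\}_{j,a}.$$
At $(\pi,g,I)$, the differential $dF$ sends $(\dot\pi,\dot g,\dot T)$ to
$$(\dot\mu,\dot\nu)=\big(\dot\pi-\dot T\pi,\ \dot g\pi+g\dot\pi-\dot T(g\pi)\big).$$
Substituting the form of $\dot T$ gives
$$\frac{\dot\nu-g\dot\mu}{\pi}=\dot g+\sum_j(\dot s_j\phi_{j1}-\dot t_j\phi_{j0}).\tag{A.2}$$
Because $\dot\pi$ is unrestricted,
$$\operatorname{im}dF_{(\pi,g,I)}=\{(\dot\mu,\dot\nu):(\dot\nu-g\dot\mu)/\pi\in\mathcal M+\Phi\}.\tag{A.3}$$

Call functions *independent modulo $\mathcal M$* if no nontrivial linear combination of them lies in $\mathcal M$. I use two rank conditions.

- **(R$_0$)** The $2k$ functions $\phi_{ia}$ are independent modulo $\mathcal M$.
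- **(R$_j$)** These $2k$ functions, together with $\psi_{j0}$ and $\psi_{j1}$, are independent modulo $\mathcal M$.

By (A.2), $dF$ is injective exactly when (R$_0$) holds.

Finally, for a $2\times2$ matrix $A$, let $A^{[j]}$ act as $A$ on coordinate $j$ and as the identity on the others. Then
$$A^{[j]}\pi/\pi=A(0,0)(1-x_j)+A(1,1)x_j+A(0,1)\psi_{j0}+A(1,0)\psi_{j1}.\tag{A.4}$$
Multiplication by $x_j$ is $D^{[j]}$, where $D=\operatorname{diag}(0,1)$.

### A.2 The Rank Conditions Hold Generically

Call $j$ *interacting* if $\{j,l\}\in\Delta$ for some $l\ne j$.

**Lemma A.1.** *(i) If $N^*\ge2k$, then (R$_0$) holds generically. It also holds at $g=\sum_ix_i$ for generic $\pi$.*

*(ii) If $N^*\ge2k+2$ and $j$ is interacting, then (R$_j$) holds generically.*

For the additive model, part (i) corresponds to the classical fact that a generic $2\times\cdots\times2$ tensor of order $k\ge4$ has a finite stabilizer in $SL_2^k$ (Èlashvili, 1972). The argument below does not use that fact.

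**Proof.** Each condition says that some minor of a matrix with rational entries in $(\pi,g)$ is nonzero. It is therefore enough to verify it at one point.

In case (i), let $\mathcal F$ be the list of the $d=2k$ functions $\psi_{ia}$. In case (ii), fix $\{j,l\}\in\Delta$ and append $x_l\psi_{j0}$ and $x_l\psi_{j1}$, so that $d=2k+2$. Since $d\le N^*\le2^{k-1}$, we have $k\ge4$ in case (i) and $k\ge5$ in case (ii).

It suffices to find $\pi$ for which $\mathcal F$ is independent modulo $\mathcal M$. In case (i), take $g=\sum_ix_i$. In case (ii), take $g=\sum_ix_i+\eta x_jx_l$ with $\eta\ne0$. The functions in (R$_j$) then have the same span as the list $\mathcal F$ with each $\psi_{la}$ replaced by $(1+\eta x_j)\psi_{la}$. That list remains independent modulo $\mathcal M$ for small $\eta$.

The *weight* of $x$ is its number of ones. Let $U$ be the set of points of odd weight. I construct two matrices whose rows are indexed by $U$.

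*Step 1: a matrix describing the model.* Let $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. Since $\Delta$ is closed under subsets, $\mathcal M=\operatorname{span}\{\chi_S:S\in\Delta\}$. Hence a function lies in $\mathcal M$ if and only if it is orthogonal to every $\chi_S$ with $S\notin\Delta$.

Let $C=(\chi_S(x))_{x\in U,\,S\notin\Delta}$. On $U$, we have $\chi_{S^c}=-\chi_S$, while $\chi_S$ and $\chi_{S'}$ are orthogonal if $S'\notin\{S,S^c\}$. Thus $\operatorname{rank}C=N^*\ge d$.

*Step 2: a matrix describing the errors.* Attach an indeterminate $w(y)$ to each point $y$ of even weight. Let $G(w)$ have the $2k$ columns $x\mapsto\mathbf 1\{x_i=a\}w(x\oplus i)$. In case (ii), append the two columns $x\mapsto x_l\mathbf 1\{x_j=a\}w(x\oplus j)$.

I claim that $G(w)$ has rank $d$ over the field of rational functions in $w$. It is enough to check one value of $w$, so set $w=1$ at weights $0$ and $4$, and $w=0$ elsewhere. Consider a null vector with coefficients $z_{ia}$ and, on the appended columns, $z'_0,z'_1$. In case (i), put $z'_0=z'_1=0$.

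Rows of weight one give $z_{i1}=0$ for all $i$. In case (ii), a row of weight five with $x_j=x_l=1$ then gives $z_1'=0$. The row whose ones form the triple $S$ gives
$$\sum_{i\notin S}z_{i0}+z_0'\,\mathbf 1\{l\in S,\ j\notin S\}=0.$$
In case (ii), choose distinct $i_1,i_2,i_3\notin\{j,l\}$. Add the equations for $\{j,l,i_3\}$ and $\{i_1,i_2,i_3\}$, and subtract those for $\{i_1,l,i_3\}$ and $\{j,i_2,i_3\}$. The sums cancel, leaving $z_0'=0$.

In both cases, comparing triples that differ in one element now shows that all $z_{i0}$ are equal. As $k>3$, they are zero. This proves the claim.

*Step 3: symmetry.* For $V\subseteq U$, let $\operatorname{rk}_C(V)$ and $\operatorname{rk}_G(V)$ be the ranks of the rows indexed by $V$. The points $y$ of even weight act transitively on $U$ by addition modulo two.

Both rank functions are invariant under this action. For $C$, translation multiplies each column by a sign. For $G$, it renames the indeterminates, exchanges columns $(i,0)$ and $(i,1)$ when $y_i=1$, does the same for the appended columns when $y_j=1$, and may replace $x_l$ by $1-x_l$. These changes preserve the rank of every set of rows.

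For either matrix, choose $d$ independent rows $B_0$. Every translate $B_0+y$ is independent, and the average of $|(B_0+y)\cap V|$ over $y$ is $d|V|/|U|$. Consequently,
$$\operatorname{rk}_C(V)\ge d|V|/|U|,\qquad \operatorname{rk}_G(V)\ge d|V|/|U|.$$

*Step 4: common independent rows.* The matroid intersection theorem (Edmonds, 1970) states that the largest set of rows independent in both matrices has size
$$\min_{V\subseteq U}\{\operatorname{rk}_C(V)+\operatorname{rk}_G(U\setminus V)\}.$$
By Step 3, this is at least $d$. Choose such a set $B$ with $|B|=d$. Fix positive values of $w$ for which the square submatrix of $G(w)$ with rows $B$ is nonsingular.

*Step 5: the distribution.* Set $\pi=w$ at points of even weight, $\pi=\epsilon$ on $B$, and $\pi=1$ on $U\setminus B$. Multiply the functions in $\mathcal F$ by $\epsilon$ and let $\epsilon\downarrow0$. On $B$, they converge to the columns of $G(w)$. Elsewhere, they converge to zero. By Step 4, the limits form a basis of the functions supported on $B$.

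No nonzero function supported on $B$ lies in $\mathcal M$, because the rows $B$ of $C$ are independent. The limits are therefore independent modulo $\mathcal M$. This is an open condition, so $\mathcal F$ is independent modulo $\mathcal M$ for small $\epsilon>0$. ∎

### A.3 Proof of Proposition 2

**Part (a).** I first show that $\dim\Phi>N$ generically. Again, one point suffices. Take $g=\sum_ix_i$. For $k=1$, we have $N=0$ and $\Phi\ne\{0\}$.

For $k\ge2$, set $\pi=1$ at $(0,\dots,0)$ and $(1,\dots,1)$, and $\pi=\epsilon$ elsewhere. As $\epsilon\downarrow0$, $\epsilon\phi_{i1}$ converges to the indicator of the $i$th unit vector. Likewise, $\epsilon\phi_{i0}$ converges to the indicator of the point whose only zero is in position $i$. For $k\ge3$, these $2k$ points are distinct, so $\dim\Phi=2k>N$ for small $\epsilon$. For $k=2$, we obtain $\dim\Phi\ge2>N$.

Since $\mathcal M$ has codimension $N$, it follows that $\Phi\cap\mathcal M\neq\{0\}$ generically. By (A.2), the kernel of $dF$ at $(\pi,g,I)$ then contains a vector with $\dot g\ne0$.

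Generically, the rank of $dF$ is maximal and hence locally constant. By the constant rank theorem, this kernel vector is tangent to a curve in the fiber of $F$. The regression function is not constant along that curve. Near $(\pi,g,I)$, the matrix $\tilde K=KT^{-1}$ is close to $K$ and has positive error rates by Assumption 5. Proposition 1 places all the corresponding parameters in the identified set.

**Part (b).** The set of $(\pi,g)$ with infinite $\mathcal S(\pi,g)$ is semialgebraic. By (F1), it suffices to show that its interior is empty.

Otherwise, by Lemma A.1, it contains an open ball $O$ on which (R$_0$) holds. Then $F$ is an immersion on $O\times\mathcal T$, so $F(O\times\mathcal T)$ has dimension $\dim(\Theta\times\mathcal T)$. By (A.1), every fiber over this image is infinite. By (F3), a subset of $\Theta\times\mathcal T$ then has dimension greater than $\dim(\Theta\times\mathcal T)$, which is impossible.

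**Part (c).** The argument uses the principle that two generic representations of the same data share a tangent space. That principle is familiar from tensor decomposition (Chiantini and Ottaviani, 2012) and rigidity theory (Connelly, 2005).

In both cases of part (c), Lemma A.1 shows that (R$_0$) holds generically, as does (R$_j$) for each interacting $j$. For the additive model with $k\ge4$, this is because $N^*=2^{k-1}\ge2k$ and no coordinate is interacting.

Suppose that the semialgebraic set $\{(\pi,g):\mathcal S(\pi,g)\ne\{I\}\}$ has nonempty interior. By (F2), there is an open ball $O$ on which the rank conditions hold, and a $C^1$ selection $\tau(\pi,g)\in\mathcal S(\pi,g)\setminus\{I\}$ on $O$. Define $\Psi:O\times\mathcal T\to\Theta\times\mathcal T$ by
$$\Psi(\pi,g,Q)=\big(\tau\pi,\ \tau(g\pi)/(\tau\pi),\ \tau Q\big),\qquad \tau=\tau(\pi,g).$$
By (A.1), $F\circ\Psi=F$. Fix $(\pi,g)\in O$ and write $(\pi',g',T)=\Psi(\pi,g,I)$. The chain rule gives
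$$dF_{(\pi,g,I)}=dF_{(\pi',g',T)}\circ d\Psi .$$
The left side is injective by (R$_0$). Hence $d\Psi$ is injective. It maps between spaces of equal dimension, so it is bijective. The two differentials of $F$ therefore have the same image.

Now vary $g'$ in the direction $x_j\in\mathcal M$, holding $\pi'$ and $T$ fixed. The common image contains
$$\big(0,\ T^{-1}(x_j\pi')\big)=\big(0,\ A_j^{[j]}\pi\big),\qquad A_j=T_j^{-1}DT_j .$$
By (A.3) and (A.4),
$$A_j(0,1)\psi_{j0}+A_j(1,0)\psi_{j1}\in\mathcal M+\Phi.\tag{A.5}$$
Direct multiplication gives
$$A_j(0,1)=-\frac{t_j(1-t_j)}{1-s_j-t_j},\qquad A_j(1,0)=\frac{s_j(1-s_j)}{1-s_j-t_j}.$$
If both entries vanish, then $s_j,t_j\in\{0,1\}$, and $s_j+t_j<1$ forces $T_j=I$. Thus (A.5) and (R$_j$) give $T_j=I$ for every interacting $j$.

Let $J$ be the set of remaining coordinates. For $j\in J$, the difference $\partial_jg$ is a constant $\beta_j$, which is nonzero by (R$_0$). Write $g'=h+\sum_{j\in J}\beta_j'x_j$, where $h\in\mathcal M$ does not depend on the coordinates in $J$. Since $T$ acts only on those coordinates, it commutes with multiplication by $h$. Therefore
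$$g=\frac{T^{-1}(g'\cdot T\pi)}{\pi}=h+\sum_{j\in J}\beta_j'\,\frac{A_j^{[j]}\pi}{\pi}.\tag{A.6}$$
By (R$_0$), the functions $\psi_{ja}=\phi_{ja}/\beta_j$ with $j\in J$ are independent modulo $\mathcal M$. Equations (A.4) and (A.6) then give
$$\beta_j'A_j(0,1)=\beta_j'A_j(1,0)=0,\qquad j\in J.$$
Comparing the coefficients of $x_j$ in what remains of (A.6) gives $\beta_j=\beta_j'\,[A_j(1,1)-A_j(0,0)]$. Hence $\beta_j'\ne0$, both off-diagonal entries of $A_j$ vanish, and $T_j=I$.

We have shown that $T=I$, contradicting the choice of $\tau$. The set above therefore has empty interior, and (F1) completes part (c).

**Replacing $N^*$ by $N$.** If $N^*\ne N$, some set $S$ and its complement are both omitted. So are all their supersets, of which there are $2^{|S|}+2^{k-|S|}-1$. The only complementary pair among them is $\{S,S^c\}$. For $k\ge6$,
$$N^*\ge2^{|S|}+2^{k-|S|}-2\ge2^{k/2+1}-2\ge2k+2 .$$
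Thus either $N^*=N$, or both counts are at least $2k+2$. ∎

### A.4 Proof of Proposition 3

By (1) and additivity,
$$\nu=K(g\pi)=\alpha\mu+\sum_j\beta_j\,(K_jDK_j^{-1})^{[j]}\mu,$$
where
$$K_jDK_j^{-1}=\frac1{1-p_j-q_j}\begin{pmatrix}q_j\\1-q_j\end{pmatrix}\begin{pmatrix}-p_j&1-p_j\end{pmatrix}.$$
The transpose of this matrix, acting on coordinate $j$, sends $f$ to
$$\frac{(x_j-p_j)f-\big[p_j(1-q_j)(1-x_j)+q_j(1-p_j)x_j\big]\partial_jf}{1-p_j-q_j}.$$
Taking the inner product of $\nu$ with $f$ gives (3).

**Part (a).** Full column rank identifies $\theta$. Drop the index $j$ and let $r=1-p-q$. Then $b-u-v=b(r+2pq)$ and $uv=b^2pq(r+pq)$. Hence
$$(b-u-v)^2-4uv=b^2r^2=\beta^2 .$$
Since $r>0$, $b$ and $\beta$ have the same sign. The identities $b-\beta=b(p+q)$ and $u-v=b(p-q)$ give the remaining formulas.

**Part (b).** The operators $f\mapsto f$, $x_jf$, $(1-x_j)\partial_jf$ and $x_j\partial_jf$ span all $2\times2$ matrices acting on coordinate $j$. The rank of $\Gamma$ is therefore the dimension of
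$$\operatorname{span}\{A^{[j]}\mu:\ A\in\mathbb R^{2\times2},\ 1\le j\le k\}.$$
Since $A^{[j]}\mu=K(K_j^{-1}AK_j)^{[j]}\pi$, this dimension is unchanged when $\mu$ is replaced by $\pi$. By (A.4), it equals $3k+1$ if and only if the $\psi_{ja}$ are independent modulo the additive functions. For $k\ge4$, this holds for generic $\pi$ by Lemma A.1(i). For $k\le3$, it is impossible because $2^k<3k+1$.

**Part (c).** When all $\beta_j\ne0$, part (a) supplies a smooth local left inverse of the map $(\alpha,\beta,p,q)\mapsto\theta$. Both spaces have dimension $3k+1$, so this map is a local diffeomorphism.

Move $\theta$ slightly along a nonzero null vector of $\Gamma$. The result corresponds to a nearby pair $(\tilde g,\tilde K)\ne(g,K)$, with $\tilde g$ additive and positive error rates. Put $\tilde\pi=\tilde K^{-1}\mu$. The calculation leading to (3) shows that $\tilde K(\tilde g\tilde\pi)$ and $\nu$ have the same inner product with every $f$, so they are equal. By Assumption 5 and Proposition 1, $(\tilde\pi,\tilde g,\tilde K)$ belongs to the identified set. ∎
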